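\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\1}[1]{\mathbf{1}\{#1\}}
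\allowdisplaybreaks

\begin{document}

\title{An exact criterion for the bootstrap in kernel regression\\ with functional response and functional predictor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the residual bootstrap for the Nadaraya--Watson estimator in the model $Y=r(X)+\eps$, where $Y$ lies in a Hilbert space, $X$ lies in a pseudometric space and the data are ergodic. We give necessary and sufficient conditions for consistency. They require no covering condition, no model for the small ball probabilities, no expansion of the bias and only uniformly integrable second moments. An almost sure version contains the theorem of \cite{Krebs}.

The criterion shows that oversmoothing can fail in infinite dimensions. For a Brownian predictor, the $L^2$-distance and a linear regression operator, no vanishing pilot bandwidth $b\ge 2h$ gives a consistent bootstrap unless the bias is negligible. For the same data and another metric, $b=3h$ reproduces a non-negligible bias.
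\end{abstract}

\section*{}
Kernel smoothing with a functional predictor, as developed in \cite{FV}, leads to a Gaussian limit whose mean and covariance are hard to estimate. The usual remedy is a residual bootstrap: one fits a pilot estimator with a bandwidth $b$, resamples around it and smooths again with the original bandwidth $h$. In this paper we determine when this procedure works.

For Euclidean predictors, \cite{HM} showed that an oversmoothed pilot reproduces the bias. The functional version was proposed by \cite{FMV}. Its validity for independent data is studied in \cite{FVV10} for a real response and in \cite{FVV12} for a functional response. \cite{Rana} and \cite{ZP} treat mixing data, and \cite{KF} treat a related autoregression bootstrap. All these results give sufficient conditions.

The closest result is Theorem~2.2 of \cite{Krebs}, which states almost sure consistency for a Hilbert space-valued response in the ergodic framework of \cite{LL}. It assumes a covering condition, exponential moments and exponentially decaying coordinates. It also assumes a regularity of the small ball probabilities which forces them to decay at most polynomially, and this excludes predictors such as Brownian motion with the $L^2$-distance. Finally, it assumes a first-order expansion of the bias near the point of interest. We show that the leading coefficient of this expansion necessarily vanishes, so that these hypotheses only admit a negligible bias.

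Our contribution has three parts. First, we remove these assumptions and characterize consistency. For independent data, and under a mild rate in the ergodic theorem, the bootstrap is consistent if and only if two explicit deterministic sequences tend to zero. One is a twice smoothed bias and the other is a variance ratio. Second, we give criteria for ergodic data without any rate, in probability and almost surely. Third, we disprove the natural expectation that oversmoothing captures the bias whenever $r$ is smooth. For a Brownian predictor and the $L^2$-distance, the true bias is of order $h^4$, while the bootstrap misses it by at least a constant times $h^2b^2$.

The covering condition can be dropped because the pilot is only needed at the design points. At $X_i$ we split it into the contributions of the past and of the future. The future part is a martingale, and the past part is integrated against the conditional law of $X_i$. This adapts the martingale treatment of degenerate $U$-statistics in \cite{Hall}. Convolved kernel weights like the ones below are known in the Euclidean case, see \cite{CGNZ} for $b=h$.

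Section~\ref{S1} introduces the notation and the hypotheses, and Section~\ref{S2} states the results. Section~\ref{S3} proves the general theorems. The Appendix contains the comparison with \cite{Krebs} and the calculations for Brownian motion.

\section{Notations and hypotheses}\label{S1}
Let $(\cE,d)$ be a separable pseudometric space with its Borel $\sigma$-field, and let $\cH$ be a separable Hilbert space with orthonormal basis $(e_k)$. We observe the $n$th row $(X_i,Y_i)_{i\le n}$ of a triangular array in $\cE\times\cH$ and omit the row index. Each $X_i$ has law $\mu$, and $Y_i=r(X_i)+\eps_i$ for a measurable $r$. The row is adapted to a filtration $(\cF_i)$, and $\cG_{i-1}=\cF_{i-1}\vee\sigma(X_i)$.

Write $U(y,u)$ for the closed ball and $F_y(u)=\mu(U(y,u))$. We fix a point $x$ in the support of $\mu$ and bandwidths $h=h_n$, $b=b_n$, and we set $U_n=U(x,b+h)$.

The Gaussian law on $\cH$ with mean $m$ and covariance operator $\Gamma$ is $\fG(m,\Gamma)$. Let $\cQ$ be the countable family of quadratic forms $\norm{\cdot}^2$ and $\scalar{\cdot}{e_j}\scalar{\cdot}{e_k}$, and set $\Gamma_q=\int q\,\dd\fG(0,\Gamma)$ for $q\in\cQ$. Weak convergence is metrized by the translation invariant distance
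\[
\beta(P,P')=\sup\Big\{\Big|\int\Psi\,\dd P-\int\Psi\,\dd P'\Big| : |\Psi|\le 1,\ \Psi\text{ is $1$-Lipschitz}\Big\}.
\]

For a kernel $K$ and $u\in\{h,b\}$ define, with $0/0=0$,
\[
\Delta_u(y,z)=K\Big(\frac{d(y,z)}{u}\Big),\qquad
\kappa_u(y,z)=\frac{\Delta_u(y,z)}{\int\Delta_u(y,\cdot)\,\dd\mu},\qquad
\hat r_u(y)=\frac{\sum_i\Delta_u(y,X_i)Y_i}{\sum_i\Delta_u(y,X_i)}.
\]
We normalize by the effective sample size $N=n/\int\kappa_h(x,\cdot)^2\,\dd\mu$, as in \cite{SZ}. It is of the order $nF_x(h)$.

The residuals are $\hat\eps_i=Y_i-\hat r_b(X_i)$. The \emph{wild bootstrap} uses $\eps_i^*=W_i\hat\eps_i$, where the $W_i$ are i.i.d., independent of the data, and have a fixed law with mean 0 and variance 1. The \emph{naive bootstrap} draws the $\eps_i^*$ independently from the centered residuals $\tilde\eps_j=\hat\eps_j-n^{-1}\sum_l\hat\eps_l$. In both cases $\hat r^*$ is the estimator with bandwidth $h$ computed from the pairs $(X_i,\hat r_b(X_i)+\eps_i^*)$. With $\cL^*$ the law given the data, set
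\[
\mu_n=\cL\big(\sqrt N(\hat r_h(x)-r(x))\big),\qquad \mu_n^*=\cL^*\big(\sqrt N(\hat r^*(x)-\hat r_b(x))\big).
\]
The bootstrap is \emph{consistent} in probability, or a.s., if $\beta(\mu_n^*,\mu_n)\to0$ in that sense. Our standing hypotheses are the following.
\begin{itemize}
\item[(H1)] $K$ is measurable and $k_0\mathbf 1_{[0,1]}\le K\le\mathbf 1_{[0,1]}$ for some $k_0>0$.

\item[(H2)] For some $\delta>0$, the law of $X_i$ given $\cF_{i-1}$ has on $U(x,\delta)$ a jointly measurable $\mu$-density $p_i$, which is bounded there by an $\cF_{i-1}$-measurable variable $L_i$. With $\bar p=n^{-1}\sum_ip_i$,
\[
n^{-1}\sum_iL_i=O_\p(1),\qquad \norm{\bar p-1}_n\coloneqq\operatorname*{ess\,sup}_{U_n}|\bar p-1|=o_\p(1).
\]

\item[(H3)] $r$ is continuous at $x$. There are a covariance operator $\Gamma$ and finite monotone functions $\omega$ and $\omega_q$, with $\omega(\infty)=\omega_q(0+)=0$, such that on $\{X_i\in U(x,\delta)\}$, for all $t\ge0$ and $q\in\cQ$,
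\begin{gather*}
\E[\eps_i|\cG_{i-1}]=0,\qquad \E[\norm{\eps_i}^2\1{\norm{\eps_i}>t}|\cG_{i-1}]\le\omega(t),\\
|\E[q(\eps_i)|\cG_{i-1}]-\Gamma_q|\le\omega_q(d(x,X_i)).
\end{gather*}

\item[(H4)] $h,b\to0$, $nF_x(h)\to\infty$ and $\rho_n\coloneqq F_x(h)/\inf_{y\in U(x,h)}F_y(b)=O(1)$.
\end{itemize}
Three further hypotheses are used only where they are named.
\begin{itemize}
\item[(H5)] The two relations in (H2) hold a.s., $\rho_n\log n\to0$, and
\[
\big(1+\max\{\norm{\eps_i}^2:X_i\in U_n\}\big)N^{-1}\log n\to0\quad a.s.
\]
\item[(H6)] $n^{-1}\sum_iq(\tilde\eps_i)\to\Gamma_q$ and $n^{-1}\sum_i\norm{\tilde\eps_i}^2\1{\norm{\tilde\eps_i}>t\sqrt N}\to0$ for all $q\in\cQ$ and $t>0$.
\item[(H7)] $\norm{\bar p-1}_n=O_\p(N^{-1/2})$.
\end{itemize}

In every space $\rho_n\le1$ as soon as $b\ge2h$, because then $U(x,h)\subseteq U(y,b)$. For independent data $p_i\equiv1$, so (H2) and (H7) are trivial. The rate in (H7) is slower than the parametric one.

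The last part of (H5) holds for bounded errors if $N/\log n\to\infty$, and for sub-Gaussian errors if $N/\log^2n\to\infty$. For a single stationary sequence with $\E\norm{\eps_1}^p<\infty$, it holds if $N\ge n^{2/p}\log n$.

(H6) concerns only the naive bootstrap and follows from (A7) of \cite{Krebs}. It can also be checked directly. Let the pairs be i.i.d.\ with $\eps_1$ independent of $X_1$, let $r$ be uniformly continuous, and let $nF_{X_1}(b)\to\infty$ in probability. Then the number $J\ge1$ of design points in $U(X_1,b)$ diverges in probability. Conditioning on the design gives $\E\norm{\hat\eps_1-\eps_1}^2\le o(1)+\operatorname{Tr}\Gamma\,\E[(k_0J)^{-1}]\to0$. So (H6) holds in probability by the law of large numbers.

\begin{example}[Stationary ergodic data]
Let the data and their conditional densities form a stationary ergodic sequence. Assume that $p_1$ is a.s.\ continuous at $x$ and that $L_1=\sup_{U(x,\delta)}p_1$ is integrable. Then $\E p_1(x)=1$. The ergodic theorem, applied to $L_i$, $p_i(x)$ and $\sup_{U(x,s)}|p_i-p_i(x)|$ for small $s$, gives (H2) a.s.

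For instance, let $\cE$ be a Hilbert space and $X_i=\Sigma\theta_i+\zeta_i$, where $\theta_i$ is bounded and $\cF_{i-1}$-measurable and $\zeta_i\sim\fG(0,\Sigma)$ is independent of $\cF_{i-1}$. By the Cameron--Martin formula, $p_i(y)$ is $\exp(\scalar{\theta_i}{y}-\scalar{\Sigma\theta_i}{\theta_i}/2)$ divided by its expectation. So (H2) holds whenever the process is stationary and ergodic. As in \cite{Krebs}, the pure autoregression $Y_i=X_{i+1}$ is not covered.
\end{example}

We end this section with the quantities that enter the criterion. For a measure $\pi$ on $\cE$ consider the smoother
\[
g\mapsto\Big(y\mapsto\int\Delta_u(y,\cdot)g\,\dd\pi\Big/\int\Delta_u(y,\cdot)\,\dd\pi\Big).
\]
We call it $A_u$, $\bar A_u$ or $\hat A_u$ when $\pi$ is $\mu$, $\bar p\mu$ or the empirical measure of the $X_i$. With $I$ the identity, set
\begin{align*}
B_n&=(\hat A_h-I)r(x), & D_n&=(\hat A_h-I)(\bar A_b-I)r(x),\\
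B_n^\circ&=(A_h-I)r(x), & D_n^\circ&=(A_h-I)(A_b-I)r(x).
\end{align*}
Finally, let $\nu(\dd y)=\kappa_h(x,y)\mu(\dd y)$, which is a probability measure on $U(x,h)$, and
\[
a_n(z)=\int\kappa_b(y,z)\,\nu(\dd y)-\kappa_b(x,z),\qquad
S_n=\frac1n\sum_ia_n(X_i)\eps_i,\qquad V_n=\frac Nn\int a_n^2\,\dd\mu .
\]
We shall see that $V_n=O(\rho_n)$.

\section{Main results}\label{S2}
All statements hold for the wild bootstrap. They hold for the naive bootstrap if (H6) is satisfied in the mode of convergence in question. The first theorem describes both laws, whether or not they are close.

\begin{theorem}[Gaussian approximation]\label{T1}
Assume (H1)--(H4). Then $\sqrt N(\hat r_h(x)-r(x)-B_n)\Rightarrow\fG(0,\Gamma)$ and
\[
\beta\Big(\mu_n^*,\fG\big(\sqrt N(B_n+D_n+S_n),\Gamma\big)\Big)\to0\quad\text{in probability.}
\]
If (H5) also holds, then $\beta\big(\mu_n^*,\fG(\sqrt N(B_n+D_n),\Gamma)\big)\to0$ a.s.
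\end{theorem}

This leads to the central result.

\begin{theorem}[Exact criterion]\label{T2}
Assume (H1)--(H4), (H7) and $\Gamma\ne0$. The bootstrap is consistent in probability if and only if
\[
\sqrt N\,(A_h-I)(A_b-I)r(x)\to0\qquad\text{and}\qquad V_n\to0 .
\]
\end{theorem}

The scaled bias $\sqrt NB_n^\circ$ need not converge or even be bounded. Without a rate in the ergodic theorem the bias may remain random. We then assume that it does not, and obtain the following.

\begin{theorem}\label{T3}
Assume (H1)--(H4), and let $\sqrt NB_n-c_n\to0$ in probability for deterministic $c_n\in\cH$.
\begin{itemize}
\item[(i)] If $V_n\to0$, the bootstrap is consistent in probability if and only if $\sqrt ND_n\to0$ in probability.
\item[(ii)] Under (H5), the bootstrap is consistent a.s.\ if and only if $\sqrt N(B_n+D_n)-c_n\to0$ a.s.
\end{itemize}
\end{theorem}

We do not claim that (H5) is necessary for almost sure consistency. It is, however, weaker than the earlier assumptions. In the next statement (A1)--(A7) and $\psi_{k,y}$ refer to \cite{Krebs}. The consequences of these hypotheses that we use are listed in Appendix~\ref{AppA}.

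\begin{corollary}\label{C1}
Assume (A1)--(A5), without the requirement that the derivatives in (A4) be nonzero. Then the wild bootstrap is consistent a.s., and so is the naive bootstrap in a homoscedastic model under (A7). Moreover, $\psi_{k,x}'(0)=0$ for every $k$, and $\sqrt NB_n\to0$ a.s.
\end{corollary}

Thus the covering condition (A6) is not needed, and the convergence is uniform in the test function. The last assertion shows that the requirement $\psi'_{k,x}(0)\neq0$ has to be deleted for the hypotheses to be satisfiable. Theorem~\ref{T2}, in contrast, covers a genuine bias.

\begin{example}[Projection pseudometrics]
Let $d(y,z)=|\Pi y-\Pi z|$ for a map $\Pi\colon\cE\to\R^m$, and let the pairs be independent and satisfy (H3) with $\Gamma\neq0$. Near $\Pi x$, let $\Pi X_1$ have a positive $C^2$ density and let $r$ be a $C^2$ function of $\Pi y$. Take $b\to0$, $\liminf b/h>0$, $nh^m\to\infty$ and $nh^{m+4}=O(1)$. This includes the optimal rate $h\asymp n^{-1/(m+4)}$.

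Here $A_br$ is a quotient of two convolutions, so $(A_b-I)r\to0$ locally in $C^2$. Also $\norm{(A_h-I)g(x)}\le Ch^2\norm g_{C^2}$. Hence $\sqrt ND_n^\circ=o(\sqrt Nh^2)\to0$.

If $b/h\to\infty$, then $V_n=O((h/b)^m)\to0$. If $b/h\to\theta<\infty$ along a subsequence, then $V_n\to\norm{K_1*K_\theta-K_\theta}_2^2/\norm{K_1}_2^2$ along it, where $K_\theta$ is the probability density proportional to $K(|\cdot|/\theta)$. Taking Fourier transforms shows that this limit is positive. So the bootstrap is consistent if and only if $b/h\to\infty$.
\end{example}

In infinite dimensions the answer depends on the metric. Let $X_1$ be a standard Brownian motion in $\cE=L^2[0,1]$, with Karhunen--Lo\`eve basis $(f_k)$ and eigenvalues $\lambda_k=((k-\frac12)\pi)^{-2}$. Take
\[
x=f_1,\qquad r(y)=\scalar{y}{f_1}e_1,\qquad K=\mathbf 1_{[0,1]} .
\]
Let the pairs be i.i.d., with $\eps_1$ centered, independent of $X_1$, and $0<\E\norm{\eps_1}^2<\infty$. We identify multiples of $e_1$ with real numbers.

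\begin{theorem}[Brownian predictors]\label{T4}
In this model let $h,b\to0$ and $N\to\infty$.
\begin{itemize}
\item[(i)] Let $d(y,z)=\sup_k|\scalar{y-z}{f_k}|$ and $b\ge3h$. Then $-B_n^\circ\asymp h^2$ and $D_n^\circ=O(h^2b^2)$. The bootstrap is consistent in probability whenever $\sqrt NB_n^\circ$ is bounded.
\item[(ii)] Let $d$ be the $L^2$-distance and $b\ge2h$. Then $-B_n^\circ\asymp h^4$, and $D_n^\circ\ge c\,h^2b^2$ for some $c>0$ and all large $n$. The bootstrap is therefore inconsistent unless $Nh^4b^4\to0$. In particular, it is inconsistent whenever $\sqrt NB_n^\circ\not\to0$.
\end{itemize}
\end{theorem}

Part (ii) applies to the bandwidth which balances squared bias and variance. It also shows that oversmoothing can do harm. If $Nh^8\to0$ but $Nh^4b^4\not\to0$, the centered Gaussian approximation is correct and the bootstrap is not.

\section{Technical results}\label{S3}
From now on (H1)--(H4) hold, and $n$ is so large that $b+h\le\delta$ and $\eta_n\coloneqq\sup_{U_n}\norm{r-r(x)}<\infty$. Note that $\eta_n\to0$. The constants $c,C>0$ may change from line to line. Set $u_i=\kappa_h(x,X_i)/n$ and $\bar u=\sum_iu_i$. By (H1) and the Cauchy--Schwarz inequality,
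\begin{equation}\label{E:bounds}
k_0nF_x(h)\le N\le nF_x(h),\qquad \kappa_h(x,\cdot)\le\frac{Cn}N,\qquad \kappa_b(y,\cdot)\le\frac{C\rho_nn}N\quad(y\in U(x,h)).
\end{equation}
Hence $u_i\le C/N$ and $|a_n|\le C\rho_nn/N$. Since $\int|a_n|\,\dd\mu\le2$, we get $V_n\le C\rho_n$.

If $\Theta\ge0$ is an $\cF_{i-1}$-measurable random function vanishing outside $U(x,\delta)$, then
\begin{equation}\label{E:dom}
\E[\Theta(X_i)|\cF_{i-1}]=\int\Theta p_i\,\dd\mu\le L_i\int\Theta\,\dd\mu .
\end{equation}
Define $\pi_i(g)=u_ig(X_i)-n^{-1}\int gp_i\,\dd\nu$. For an $\cF_{i-1}$-measurable function $g$, \eqref{E:bounds} and \eqref{E:dom} give
\begin{equation}\label{E:pi}
\E[\pi_i(g)|\cF_{i-1}]=0,\qquad \E[\norm{\pi_i(g)}^2|\cF_{i-1}]\le\frac{CL_i}{nN}\int\norm g^2\,\dd\nu .
\end{equation}

We use the following localization. For $\Lambda>0$, the indicator $I_i=\1{L_1+\dots+L_i\le\Lambda n}$ is $\cF_{i-1}$-measurable. Multiply $p_i$, $L_i$ and every kernel weight or indicator of $X_i$ by $I_i$. Then \eqref{E:dom} remains valid, and nothing changes on $\{I_n=1\}$. This event has probability close to 1 for large $\Lambda$. Under (H5), almost surely it occurs for all $n$ for some integer $\Lambda$. So in all moment and tail bounds we assume $\sum_iL_i\le\Lambda n$, and the constants depend on $\Lambda$.

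\subsection*{General results}
The first lemma is the Bernstein form of Theorem~3.4 in \cite{Pinelis}.

\begin{lemma}\label{L:Pin}
Let $(M_k)$ be a martingale in a separable Hilbert space with $M_0=0$. Let its increments be bounded by $a$, and let the sum of their conditional second moments be at most $v$. Then $\p(\max_k\norm{M_k}\ge t)\le2\exp(-t^2/(2v+2at/3))$.
\end{lemma}

The second is a variant of the central limit theorem of \cite{KMM}.

\begin{lemma}\label{L:CLT}
Let $(\chi_i)$ be an array of square integrable martingale differences in $\cH$. Suppose that, in probability and for all $q\in\cQ$ and $t>0$,
\[
\sum_i\E[q(\chi_i)|\cF_{i-1}]\to\Gamma_q,\qquad \sum_i\E[\norm{\chi_i}^2\1{\norm{\chi_i}>t}|\cF_{i-1}]\to0 .
\]
Then $\sum_i\chi_i\Rightarrow\fG(0,\Gamma)$.
\end{lemma}
\begin{proof}
The projections on $e_1,\dots,e_m$ converge by the real martingale central limit theorem \citep[Corollary~3.1]{HH} and the Cram\'er--Wold device. Let $P_m$ be the complementary projection. By Lenglart's inequality,
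\[
\p\Big(\Big\|P_m\sum_i\chi_i\Big\|>t\Big)\le\frac s{t^2}+\p\Big(\sum_i\E[\norm{P_m\chi_i}^2|\cF_{i-1}]>s\Big).
\]
The last sum tends in probability to $\sum_{k>m}\scalar{\Gamma e_k}{e_k}$, which is less than $s$ for large $m$.
\end{proof}

\begin{lemma}\label{L:shift}
There is $c>0$ with $c\min(\norm z,1/2)\le\beta(\fG(m+z,\Gamma),\fG(m,\Gamma))\le\norm z$ for all $m,z\in\cH$.
\end{lemma}
\begin{proof}
The upper bound is clear. For the lower bound let $m=0$, $\xi\sim\fG(0,\Gamma)$ and $v=z/\norm z$. Let $\Psi$ be $\scalar{\cdot}{v}$ truncated to $[-1,1]$. Then
\[
\E[\Psi(\xi+z)-\Psi(\xi)]=\int_0^{\norm z}\p(|\scalar\xi v+s|<1)\,\dd s\ge\min(\norm z,1/2)\,\p(\norm\xi<1/2),
\]
and a centered Gaussian law charges every ball around 0.
\end{proof}

\subsection*{Results on the estimates $\hat r_h$}
\begin{lemma}\label{L:local}
(i) Let $g_n$ be deterministic real functions vanishing outside $U_n$, with $|g_n|\le Cn/N$ and $(N/n)\int g_n^2\,\dd\mu\to V$. Then $\sqrt Nn^{-1}\sum_ig_n(X_i)\eps_i\Rightarrow\fG(0,V\Gamma)$.

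(ii) In probability, and a.s.\ under (H5), for all $q\in\cQ$,
\[
\bar u\to1,\qquad N\sum_iu_i^2\to1,\qquad N\sum_iu_i^2q(\eps_i)\to\Gamma_q,\qquad N\max_iu_i^2\norm{\eps_i}^2\to0 .
\]
\end{lemma}
\begin{proof}
(i) By (H2), $v_n=(N/n)\int g_n^2\bar p\,\dd\mu\to V$ in probability. By (H3), the first sum in Lemma~\ref{L:CLT} is $v_n(\Gamma_q+O(\omega_q(b+h)))$ and the second is at most $v_n\,\omega(t\sqrt N/C)$.

(ii) The compensators of $\bar u$ and $N\sum_iu_i^2$ are within $\norm{\bar p-1}_n$ of 1. The martingale parts satisfy Lemma~\ref{L:Pin} with $a,v\le C/N$. This gives the first two limits, since $N/\log n\to\infty$ under (H5).

Let $\ell_n=\log n$ under (H5) and $\ell_n=1$ otherwise. For $\theta>0$ set $\tau^2=\theta N/\ell_n$, so that $\tau\to\infty$. Consider the event that $\norm{\eps_i}\le\tau$ whenever $X_i\in U(x,h)$. Under (H5) it occurs eventually a.s. If $\ell_n=1$, its complement has probability at most $nF_x(h)\omega(\tau)/\tau^2\to0$. On this event $N\max_iu_i^2\norm{\eps_i}^2\le C\theta$, and $Nu_i^2q(\eps_i)$ equals
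\[
T_i=Nu_i^2q(\eps_i)\1{\norm{\eps_i}\le\tau}.
\]
The compensator of $\sum_iT_i$ is $(\Gamma_q+O(\omega_q(h)+\omega(\tau)))(1+O(\norm{\bar p-1}_n))$. The martingale part satisfies Lemma~\ref{L:Pin} with $a,v\le C\theta/\ell_n$. So it exceeds $t\le1$ in modulus with probability at most $2\exp(-ct^2\ell_n/\theta)$. For small $\theta$ this bound is small, and it is summable if $\ell_n=\log n$.
\end{proof}

\begin{lemma}\label{L:det}
Under (H7), $B_n-B_n^\circ$ and $D_n-D_n^\circ$ are $o_\p(N^{-1/2})$.
\end{lemma}
\begin{proof}
For $y\in U(x,h)$,
\[
\bar A_br(y)-A_br(y)=\frac{\int\kappa_b(y,\cdot)(r-A_br(y))(\bar p-1)\,\dd\mu}{\int\kappa_b(y,\cdot)\bar p\,\dd\mu},
\]
which is $O_\p(\eta_nN^{-1/2})$ uniformly in $y$. So we may replace $\bar A_b$ by $A_b$ in $D_n$. Next let $g$ be $r-r(x)$ or $(A_b-I)r$, and let $g^\circ=g-A_hg(x)$. Then $\norm{g^\circ}\le4\eta_n$ on $U(x,h)$ and $\int g^\circ\,\dd\nu=0$. By \eqref{E:pi} and (H7),
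\[
\bar u\,(\hat A_h-A_h)g(x)=\sum_i\pi_i(g^\circ)+\int g^\circ(\bar p-1)\,\dd\nu=O_\p(\eta_nN^{-1/2}).\qedhere
\]
\end{proof}

\subsection*{Results on the bootstrap}
The next lemma replaces the covering argument. For $y\in U(x,h)$ we consider sums $Z_k(y)=\sum_{j\le k}\xi_j(y)$ of two types.
\begin{itemize}
\item[(a)] $\xi_j(y)=n^{-1}\kappa_b(y,X_j)\zeta_j$, where $\zeta_j$ is $\cF_j$-measurable, and $\E[\zeta_j|\cG_{j-1}]=0$ and $\E[\norm{\zeta_j}^2|\cG_{j-1}]\le C$ on $\{X_j\in U_n\}$.
\item[(b)] $\xi_j(y)=n^{-1}\{\kappa_b(y,X_j)\zeta_j-\int\kappa_b(y,\cdot)gp_j\,\dd\mu\}$, where $\zeta_j=g(X_j)$ and $g$ is deterministic with $\norm g\le1$ on $U_n$.
\end{itemize}
Let $\cY$ consist of $x$ and the design points in $U(x,h)$.

\begin{lemma}\label{L:design}
For both types,
\[
\sup_{y\in U(x,h)}\E\max_k\norm{Z_k(y)}^2+\E\sum_iu_i\norm{Z_n(X_i)}^2\le C/N .
\]
If moreover $\norm{\zeta_j}\le\tau$ on $\{X_j\in U_n\}$ for some $\tau\ge1$, then for all $t>0$
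\begin{equation}\label{E:tail}
\p\Big(\max_{y\in\cY}\norm{Z_n(y)}>t\Big)\le CN\exp\Big(-\frac{c\,t^2N}{\rho_n(1+\tau t)}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $y\in U(x,h)$ be fixed or $\cF_i$-measurable. Then the $\xi_j(y)$ with $j>i$ are martingale differences. By \eqref{E:bounds} and \eqref{E:dom},
\begin{equation}\label{E:xi}
\sum_{j>i}\E[\norm{\xi_j(y)}^2|\cF_{j-1}]\le\frac{C\rho_n}N,\qquad \norm{\xi_j(y)}\le\frac{C\rho_n}N\big(1+\norm{\zeta_j}\1{X_j\in U_n}\big).
\end{equation}
The second bound holds for all $j$ and all $y\in U(x,h)$. Doob's inequality gives the claim for fixed $y$. At a design point write
\[
Z_n(X_i)=Z_{i-1}(X_i)+\xi_i(X_i)+(Z_n-Z_i)(X_i).
\]
For the past, \eqref{E:dom} gives
\[
\E\sum_iu_i\norm{Z_{i-1}(X_i)}^2\le\E\sum_i\frac{L_i}n\int\norm{Z_{i-1}(y)}^2\nu(\dd y)\le\Lambda\int\E\max_k\norm{Z_k(y)}^2\nu(\dd y)\le\frac CN .
\]
For the middle term condition on $\cG_{i-1}$, and for the future condition on $\cF_i$. By \eqref{E:xi} and $\E\bar u\le\Lambda$, they contribute at most $C/N^2$ and $C/N$.

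We turn to \eqref{E:tail}. Let $P=2\exp(-ct^2N/(\rho_n(1+\tau t)))$. By Lemma~\ref{L:Pin} and \eqref{E:xi}, $P$ bounds $\p(\max_k\norm{Z_k(y)}>t/3)$ for fixed $y$, in particular for $y=x$. As above,
\[
\sum_i\p\big(X_i\in U(x,h),\norm{Z_{i-1}(X_i)}>t/3\big)\le\Lambda n\int_{U(x,h)}\p\big(\max_k\norm{Z_k(y)}>t/3\big)\mu(\dd y)\le CNP .
\]
Conditioning on $\cF_i$ gives the same bound for the future. The middle term is at most $C\tau\rho_n/N$. If this exceeds $t/3$, the exponent in \eqref{E:tail} is bounded, and \eqref{E:tail} is trivial for a large enough leading constant.
\end{proof}

The bias in the bootstrap world is $B_n^*=(\hat A_h-I)\hat r_b(x)$.

\begin{lemma}\label{L:bias}
We have $B_n^*=B_n+D_n+S_n+o_\p(N^{-1/2})$ and $\sum_iu_i\norm{\hat\eps_i-\eps_i}^2\to0$ in probability. Under (H5), $B_n^*=B_n+D_n+o(N^{-1/2})$ a.s.\ and $\sum_iu_i\norm{\hat\eps_i-\eps_i}^2\to0$ a.s.
\end{lemma}
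\begin{proof}
Subtracting a constant from the responses, we may assume $r(x)=0$. Let $e=\hat r_b-\bar A_br$. Then
\begin{equation}\label{E:split}
B_n^*=B_n+D_n+(\hat A_h-I)e(x),\qquad \norm{\hat\eps_i-\eps_i}\le2\eta_n+\norm{e(X_i)}\quad(X_i\in U(x,h)).
\end{equation}
Let $M$ be the sum $Z_n$ of type (a) with $\zeta_j=\eps_j$. Let $Q$ and $R$ be the sums of type (b) with $g=1$ and $g=r/\eta_n$ (with $R=0$ if $\eta_n=0$). Set $\hat m(y)=n^{-1}\sum_j\kappa_b(y,X_j)$, which equals $Q(y)+\int\kappa_b(y,\cdot)\bar p\,\dd\mu$. A direct calculation gives
\begin{equation}\label{E:e}
e=(M+\eta_nR-Q\,\bar A_br)/\hat m,\qquad \norm{\bar A_br}\le\eta_n\quad\text{on }U(x,h).
\end{equation}
By \eqref{E:tail} with $\tau=1$ and by (H2), $\max_\cY|\hat m-1|\to0$ in probability, and a.s.\ under (H5).

\emph{The almost sure statement.} Let $\eps_j'=\eps_j\1{\norm{\eps_j}\le\sqrt N}$. By (H5), eventually $\eps_j'=\eps_j$ for all $j$ with $X_j\in U_n$. For these $j$, (H3) gives $\norm{\E[\eps_j'|\cG_{j-1}]}\le\omega(\sqrt N)/\sqrt N$. So up to $o(N^{-1/2})$, uniformly on $\cY$, $M$ is the sum of type (a) with $\zeta_j=\eps_j'-\E[\eps_j'|\cG_{j-1}]$.

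Apply \eqref{E:tail} to this sum and to $Q$ and $R$, with $\tau=2\sqrt N$ and $t=\theta/\sqrt N$. The bound is $CN\exp(-c\theta^2/(\rho_n(1+2\theta)))$. It is summable for each $\theta>0$, because $N\le n$ and $\rho_n\log n\to0$. Hence $\max_\cY\norm e=o(N^{-1/2})$ a.s., and \eqref{E:split} gives both claims.

\emph{The statement in probability.} By \eqref{E:e} and Lemma~\ref{L:design}, both $\norm{(e-M)(x)}^2$ and $\sum_iu_i\norm{(e-M)(X_i)}^2$ are $o_\p(1/N)$, while $\sum_iu_i\norm{M(X_i)}^2=O_\p(1/N)$. This proves the claim on the residuals. Since $\bar u\to1$, it also gives
\[
(\hat A_h-I)e(x)=\sum_iu_iM(X_i)-M(x)+o_\p(N^{-1/2}).
\]
As $S_n=\int M\,\dd\nu-M(x)$, we have
\[
\sum_iu_iM(X_i)-M(x)=S_n+\int M(\bar p-1)\,\dd\nu+\sum_{i,j}\pi_i(\xi_j),
\]
where the $\xi_j$ are the summands of $M$ and the $Z_k$ below are their partial sums. The integral is $o_\p(N^{-1/2})$ by (H2) and Lemma~\ref{L:design}. We show that the double sum is $O_\p(1/N)$.

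The part $j<i$ is the martingale $\sum_i\pi_i(Z_{i-1})$. By \eqref{E:pi}, its second moment is at most
\[
\frac CN\int\E\max_k\norm{Z_k(y)}^2\nu(\dd y)\le\frac C{N^2}.
\]
The part $i<j$ is the martingale $n^{-1}\sum_j\alpha_{j-1}(X_j)\eps_j$, where $\alpha_k(z)=\sum_{i\le k}\pi_i(\kappa_b(\cdot,z))$. For fixed $z$, $\alpha_k(z)$ is itself a martingale, and it vanishes for $z\notin U_n$. By \eqref{E:dom}, Doob's inequality, \eqref{E:pi} and \eqref{E:bounds}, the second moment of this part is at most
\[
\frac Cn\int\E\max_k\alpha_k(z)^2\,\mu(\dd z)\le\frac C{nN}\iint\kappa_b(y,z)^2\,\mu(\dd z)\nu(\dd y)\le\frac C{N^2}.
\]
Finally,
\[
\norm{\pi_i(\xi_i)}\le\frac CN\norm{\eps_i}\1{X_i\in U_n}\Big(u_i+\frac{L_i}n\Big).
\]
Conditioning on $\cG_{i-1}$ shows that the sum over $i$ has expectation at most $C/N$.
\end{proof}

\begin{lemma}\label{L:boot}
The conditional law of $\sqrt N\bar u^{-1}\sum_iu_i\eps_i^*$ converges to $\fG(0,\Gamma)$ in probability, and a.s.\ under (H5).
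\end{lemma}
\begin{proof}
By the subsequence principle we may assume that the countably many limits in Lemma~\ref{L:local}(ii), in Lemma~\ref{L:bias} and, for the naive bootstrap, in (H6) hold a.s. We fix such a realization and apply Lemma~\ref{L:CLT} to the independent variables $\sqrt Nu_i\eps_i^*$.

For the wild bootstrap, $N\sum_iu_i^2\norm{\hat\eps_i-\eps_i}^2\le C\sum_iu_i\norm{\hat\eps_i-\eps_i}^2\to0$. Since $|q(v)-q(w)|\le\norm{v-w}(\norm v+\norm w)$, it follows that
\[
N\sum_iu_i^2q(\hat\eps_i)\to\Gamma_q,\qquad m_n\coloneqq\sqrt N\max_iu_i\norm{\hat\eps_i}\to0 .
\]
The Lindeberg sum is at most $N\sum_iu_i^2\norm{\hat\eps_i}^2\,\E[W_1^2\1{m_n|W_1|>t}]$, which tends to 0.

For the naive bootstrap, both conditions follow from (H6), $N\sum_iu_i^2\to1$ and $\sqrt Nu_i\le C/\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
On $\{\bar u>0\}$,
\[
\hat r_h(x)-r(x)=B_n+\bar u^{-1}\sum_iu_i\eps_i,\qquad \hat r^*(x)-\hat r_b(x)=B_n^*+\bar u^{-1}\sum_iu_i\eps_i^* .
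\]
The first claim follows from Lemma~\ref{L:local} with $g_n=\kappa_h(x,\cdot)$. The others follow from Lemmas~\ref{L:shift}, \ref{L:bias} and~\ref{L:boot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T1}, $\beta(\mu_n,\fG(c_n,\Gamma))\to0$. So (ii) follows from Theorem~\ref{T1} and Lemma~\ref{L:shift}. In the same way, consistency in probability is equivalent to
\begin{equation}\label{E:equiv}
\sqrt N(D_n+S_n)\to0\quad\text{in probability.}
\end{equation}
If $V_n\to0$, then $\sqrt NS_n\to0$ in probability by Lemma~\ref{L:local}(i) with $g_n=a_n$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{L:det} we may take $c_n=\sqrt NB_n^\circ$ and replace $D_n$ by $D_n^\circ$ in \eqref{E:equiv}. Sufficiency follows from Theorem~\ref{T3}(i).

Conversely, assume \eqref{E:equiv} and let $V$ be a limit point of the bounded sequence $V_n$. Along a subsequence, $\sqrt NS_n\Rightarrow\fG(0,V\Gamma)$ by Lemma~\ref{L:local}(i). Since $D_n^\circ$ is deterministic, \eqref{E:equiv} implies that the characteristic function of this limit has modulus 1. As $\Gamma\ne0$, we get $V=0$. Thus $V_n\to0$ and $\sqrt NS_n\to0$ in probability, and so $\sqrt ND_n^\circ\to0$.
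\end{proof}

\appendix
\section{Appendix}
\subsection{Details on Corollary~\ref{C1}}\label{AppA}
Write $F_y^i(u)=\p(d(y,X_i)\le u|\cF_{i-1})$. Conditional quantities are regular versions, and the bounds hold a.s.\ for all $y$ near $x$ and all small $u,s$. In particular, we read the bound on the remainder $\bar g$ in (A4)(i) as holding for all $y$ near $x$. It is used in this way in \cite{Krebs}, where the bias of the pilot is expanded uniformly around $x$.

Hypotheses (A1)--(A5) give (H1) after scaling $K$, and (H3). They also give the following, with $\alpha\in(0,1]$, a function $\phi$, and deterministic $\tilde L_i\ge1$ such that $n^{-1}\sum_i\tilde L_i^2=O(1)$.
\begin{itemize}
\item[(K1)] $|F_y^i(u)-F_x^i(u)|\le\tilde L_id(x,y)^\alpha F_x^i(u)$, $\ F_x^i(3u/2)\le(1+\tilde L_i)F_x^i(u)$ and $F_x^i(u)\le2\tilde L_i\phi(u)$.
\item[(K2)] As $u\to0$, $F_x^i(u)/\phi(u)\to f_{i,1}$ and $F_x(u)/\phi(u)\to f>0$. Also $n^{-1}\sum_if_{i,1}\to f$ a.s. For some $s_0\in(0,1)$, $F_x(s_0u)\le F_x(u)/2$.
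\item[(K3)] $r$ is bounded and continuous near $x$, and $\E[\exp(c\norm{Y_i}^2)|\cG_{i-1}]\le C$ on $\{X_i\in U(x,\delta)\}$.
\item[(K4)] With $\psi=\sum_k\psi_{k,x}'(0)e_k$,
\begin{align*}
\norm{\E[r(X_i)-r(y)|\cF_{i-1},d(y,X_i)=s]-s\psi}&\le Cs(s+d(x,y))^\alpha,\\
\E[\norm{r(X_i)-r(x)}^2|\cF_{i-1},d(x,X_i)=s]&\le Cs .
\end{align*}
\item[(K5)] $b$, $h/b$, $b^{2+2\alpha}n\phi(h)$, $\log^4n/(n\phi(h))$ and $\phi(h)\log^2n/\phi(b)$ tend to 0, and $h^2n\phi(h)=O(1)$.
\end{itemize}
The last part of (K2) comes from the uniform convergence $\phi(hu)/\phi(h)\to\tau_0(u)$ in (A2)(v), which together with $\phi(0+)=0$ forces $\tau_0(0+)=0$.

Taking expectations in (K1) for one fixed index gives
\begin{equation}\label{E:doubling}
|F_y(u)-F_x(u)|\le Cd(x,y)^\alpha F_x(u),\qquad F_x(2u)\le CF_x(u).
\end{equation}
So $\mu$ is doubling near $x$. In particular, a small ball around $x$ is totally bounded and hence separable. Only this ball enters our proofs.

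\begin{proposition}\label{P:psi}
Under (K1)--(K4), $\psi=0$.
\end{proposition}
\begin{proof}
Suppose $\psi\ne0$. For a small $\theta>0$ let $\chi(y)=(\theta-d(x,y))_+$, and for $u\le\theta$ let
\[
J(u)=\iint\chi(y)(r(z)-r(y))\1{d(y,z)\le u}\,\mu(\dd z)\mu(\dd y).
\]
By (K2) and \eqref{E:doubling}, for $y\in U(x,\theta)$,
\[
\int_{U(y,u)}d(y,z)\,\mu(\dd z)\ge s_0u\big(F_y(u)-F_y(s_0u)\big)\ge cuF_x(u).
\]
If $\theta$ is small, (K4) therefore gives $\scalar{J(u)}\psi\ge c'uF_x(u)$, with $c'>0$ independent of $u$.

On the other hand, exchanging $y$ and $z$ shows that $\chi(y)$ may be replaced by $(\chi(y)-\chi(z))/2$ in $J(u)$. As $\chi$ is 1-Lipschitz,
\[
\norm{J(u)}\le\frac u2\int_{U(x,2\theta)}\int_{U(y,u)}\norm{r(z)-r(y)}\,\mu(\dd z)\mu(\dd y).
\]
This is $o(uF_x(u))$ as $u\to0$, by (K3), \eqref{E:doubling} and dominated convergence. We have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
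We first verify (H2). By \eqref{E:doubling}, Lebesgue's differentiation theorem holds for $\mu$ near $x$ \citep[Section~3.4]{HKST}. So for $G\in\cF_{i-1}$, the measure $\p(G\cap\{X_i\in\cdot\})$ has the $\mu$-density $\lim_{u\to0}\E[\mathbf 1_GF_y^i(u)]/F_y(u)$ there. By (K1), (K2) and \eqref{E:doubling}, this density differs from $\E[\mathbf 1_Gf_{i,1}]/f$ by at most $C\tilde L_i^2d(x,y)^\alpha\p(G)$.

The resulting inequalities between measures extend from rectangles to the product $\sigma$-field. Hence the Radon--Nikod\'ym theorem provides jointly measurable densities with
\[
|p_i(y)-f_{i,1}/f|\le C\tilde L_i^2d(x,y)^\alpha .
\]
So (H2) holds a.s., with $L_i=C\tilde L_i^2$.

Next, $N\asymp n\phi(h)$ and $\rho_n\asymp\phi(h)/\phi(b)$. By (K3) and the Borel--Cantelli lemma, $\max\{\norm{\eps_i}^2:X_i\in U_n\}=O(\log n)$ a.s. Thus (K5) gives (H4) and (H5).

By Proposition~\ref{P:psi} and (K4), $\norm{(\bar A_b-I)r}\le Cb^{1+\alpha}$ on $U(x,h)$. Hence $\sqrt ND_n\to0$ a.s. Furthermore,
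\[
\bar uB_n=\sum_i\pi_i(r-r(x))+\int(r-r(x))\bar p\,\dd\nu ,
\]
and the integral is $O(h^{1+\alpha})=o(N^{-1/2})$ a.s. By (K4), the martingale satisfies Lemma~\ref{L:Pin} with $a\le C/N$ and $v\le Ch/N$. Its norm exceeds $\theta/\sqrt N$ with probability at most $2\exp(-c\theta^2/(h+\theta N^{-1/2}))$. This is summable, because $h=O(N^{-1/2})$ and $\sqrt N/\log n\to\infty$. So $\sqrt NB_n\to0$ a.s.

Theorem~\ref{T3}(ii) now applies with $c_n=0$, and (A7) implies (H6) a.s. Replacing $\sqrt N$ by the normalization $\sqrt{n\phi(h)}$ of \cite{Krebs} changes $\beta(\mu_n^*,\mu_n)$ by at most a bounded factor.
\end{proof}

\subsection{Details on Theorem~\ref{T4}}
Let $X$ have law $\mu$, and write $\lambda=\lambda_1$ and $T=\scalar X{f_1}$. Hypotheses (H1)--(H4) and (H7) hold. By Theorem~\ref{T2}, it suffices to prove the estimates for $B_n^\circ$ and $D_n^\circ$ and, in part (i), that $\rho_n\to0$.

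\begin{proof}[Proof of Theorem~\ref{T4}]
\emph{Step 1: the first coordinate.} This step applies to both metrics. For $y=tf_1+z$ with $z\perp f_1$, let $g(t,z)=(A_b-I)r(y)$. This is the mean of $T-t$ given $X\in U(y,b)$. The conditional density of $T-t$ is proportional to $e^{-ts/\lambda}w_z(s)$, where $w_z$ is supported in $[-b,b]$ and does not depend on $t$. The first two $t$-derivatives of $g$ are multiples of the second and third cumulants. So they are $O(b^2)$ and $O(b^3)$, uniformly.

Now let $(1+s)f_1+z$ have law $\nu$, which is the law of $X$ given $X\in U(x,h)$. Then $B_n^\circ=\E_\nu s$. Given $z$, the density of $s$ is $e^{-s/\lambda}$ times an even function supported in $[-h,h]$. Therefore
\[
-\E_\nu[s|z]=\E_\nu[s\tanh(s/\lambda)|z]\asymp\E_\nu[s^2|z].
\]
A second-order Taylor expansion in $t$ gives
\begin{equation}\label{E:step1}
D_n^\circ=\E_\nu[g(1+s,z)-g(1,0)]=\E_\nu[g(1,z)-g(1,0)]+O(b^2|B_n^\circ|).
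\end{equation}

\emph{Step 2: proof of (i).} Here balls are products of intervals and the coordinates of $X$ are independent. So $g$ does not depend on $z$, and $\E_\nu s^2\asymp h^2$. This gives both estimates. Moreover, $\rho_n\le F_x(h)/F_x(2h)$. This ratio is an infinite product of factors in $(0,1]$, each of which tends to $1/2$. Hence $\rho_n\to0$.

\emph{Step 3: an exact formula for the $L^2$-distance.} Let $\Theta_z=\norm{X-x-z}^2$ and $G(v)=\p(\Theta_0\le v)$. Let $\xi$ be an independent exponential variable with mean $2\lambda$. Gaussian integration gives, for $\gamma>0$,
\[
\E[(T-1)e^{-\gamma\Theta_z}]=-\frac{\E e^{-\gamma\Theta_z}}{1+2\gamma\lambda}=-\E e^{-\gamma(\Theta_z+\xi)},\qquad
\frac{\E e^{-\gamma\Theta_z}}{\E e^{-\gamma\Theta_0}}=\exp\Big(-\sum_{k\ge2}\frac{\gamma z_k^2}{1+2\gamma\lambda_k}\Big),
\]
where $z_k=\scalar z{f_k}$. The last expression is the Laplace transform of an infinitely divisible variable $S\ge0$ with mean $\norm z^2$. So $\Theta_z$ has the law of $\Theta_0+S$, with $S$ independent of $\Theta_0$. By uniqueness of Laplace transforms, $\E[(T-1)\1{\Theta_z\le v}]=-\p(\Theta_z+\xi\le v)$.

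Set $R(v)=\E G(v-\xi)/G(v)$ for $v>0$ and $R(v)=0$ otherwise. With $u=b^2$ we obtain
\begin{equation}\label{E:exact}
B_n^\circ=-R(h^2),\qquad g(1,z)-g(1,0)=\frac{\E[G(u-S)(R(u)-R(u-S))]}{\E G(u-S)} .
\end{equation}

\emph{Step 4: the function $R$.} We use two classical facts. First, $\log\p(\norm X^2\le v)\sim-1/(8v)$ as $v\to0$, and $e^{-1/(2\lambda)}\le G(v)/\p(\norm X^2\le v)\le1$; see \cite{LS}. Thus $\log G(v)\sim-1/(8v)$.

Second, let $\Phi$ be the standard normal distribution function. By the inequality of \cite{Ehrhard}, $\Phi^{-1}(\mu(\cdot))$ is concave under Minkowski convex combinations of convex sets. So $\Phi^{-1}\circ F_x$ is concave and increasing, and hence $a(v)=\Phi^{-1}(G(v))$ is concave. It follows that $\log G$ is concave, and therefore $R$ is nondecreasing.

Since $a(v)\sim-v^{-1/2}/2$, concavity gives $a'(v)\sim v^{-3/2}/4$ for the right derivative. Let $m=\Phi'/\Phi$. Then $m(t)\sim|t|$ as $t\to-\infty$, and $m'\le-c$ on $(-\infty,0]$. So $\ell=(\log G)'=m(a)a'$ satisfies, for small $v<v'$,
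\begin{equation}\label{E:ell}
\ell(v)\sim\frac1{8v^2},\qquad \ell(v)-\ell(v')\ge\big[m(a(v))-m(a(v'))\big]a'(v')\ge c\,\frac{v'-v}{v'^3}.
\end{equation}
The ratio $G(v-w)/G(v)$ is at most $e^{-\ell(v)w}$ for $w\ge0$, and at least $e^{-v^2\ell(v/2)}\ge c$ for $0\le w\le v^2$. Hence $R(v)\asymp v^2$, that is, $-B_n^\circ\asymp h^4$.

Next let $0<\sigma\le u/4$ and $0\le w\le u^2$. By \eqref{E:ell},
\[
\log\frac{G(u-w)}{G(u)}-\log\frac{G(u-\sigma-w)}{G(u-\sigma)}=\int_0^w[\ell(u-\sigma-t)-\ell(u-t)]\,\dd t\ge\frac{cw\sigma}{u^3}.
\]
Both ratios are at least $e^{-u^2\ell(u/2)}\ge c$, so their difference is also at least $cw\sigma u^{-3}$. For larger $w$ the difference is nonnegative. Integrating against the law of $\xi$ gives
\begin{equation}\label{E:incr}
R(u)-R(u-\sigma)\ge c\sigma u .
\end{equation}

\emph{Step 5: high frequencies.} Let $J=\lceil10/h^2\rceil$ and $\sigma=J\lambda_{2J}/60$. Then $\sigma\asymp h^2$ and $\sigma\le u/4$. Call $z$ good if $\sum_{J<k\le2J}z_k^2/\lambda_k\ge J/10$. By Chernoff's bound for the $\chi^2_J$-distribution,
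\[
\nu(z\text{ is not good})\le e^{-J/2}/G(h^2)\to0 .
\]
Let $z$ be good, with $\norm z\le h$, and take $\gamma=1/\lambda_{2J}$. For $k\le2J$ we have $\gamma/(1+2\gamma\lambda_k)\ge1/(3\lambda_k)$. Hence
\[
\p(S<\sigma)\le e^{\gamma\sigma}\E e^{-\gamma S}\le e^{J/60-J/30}\le e^{-1/(6h^2)} .
\]
On the other hand, $\E S\le h^2$ and $u\ge4h^2$. By Markov's inequality,
\[
\E G(u-S)\ge G(2h^2)/2=e^{-(1+o(1))/(16h^2)} .
\]
So in the weighted mean \eqref{E:exact}, the event $\{S<\sigma\}$ has weight $o(1)$, uniformly in good $z$. By \eqref{E:incr} and the monotonicity of $R$, $g(1,z)-g(1,0)$ is at least $ch^2b^2$ for good $z$, and it is nonnegative for all $z$. Now \eqref{E:step1} gives $D_n^\circ\ge ch^2b^2-O(b^2h^4)$, which proves (ii).
\end{proof}

\end{document}
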